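# The geometric bar and W-constructions of simplicial categories and multisimplicial groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Huebschmann proved that the realized W-construction of a simplicial group is naturally homeomorphic to the universal bundle of the realized group, and they raised the problem of extending this to simplicial groupoids. We prove it for all simplicial categories, allowing topologies and coefficients, and we determine all natural comparison maps. A different argument extends the homeomorphism to multisimplicial groups. The corresponding statement for arbitrary bisimplicial sets is false. Under Kan conditions it is true, but the homeomorphism cannot be chosen naturally.

## Introduction

Let $K$ be a simplicial group. By the theorem of Berger and Huebschmann [4], the principal bundles $|WK|\to|\overline WK|$ and $E|K|\to B|K|$ are naturally homeomorphic. Their proof compares two recursions built from reduced cones and so depends on a base point. They leave open the case of simplicial groupoids. They also ask, in [4, §4, Remark 2], for a direct homeomorphism between $|WK|$ and the realized diagonal of the nerve bundle. We settle both questions and then examine how far the theorem extends.

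Throughout, spaces are compactly generated and weakly Hausdorff, and realizations are lean. A *simplicial category* is a simplicial object in small topological categories whose simplicial space of objects is constant. We call it *discrete* if all the spaces involved are discrete. Simplicial monoids, simplicial topological groups and the simplicial groupoids of Dwyer and Kan [8] are examples.

**Theorem A.** *For every simplicial category $K$ there is a natural $|K|$-equivariant homeomorphism $E|K|\to|WK|$ covering a natural homeomorphism $B|K|\to|\overline WK|$. More generally, for every left $K$-module $F$ there is a homeomorphism $B(*,|K|,|F|)\to|W(K,F)|$, natural in $(K,F)$.*

No invertibility, fibrancy or cofibrancy is assumed. Theorem 4.1 lists all natural maps $B(*,|K|,|F|)\to|W(K,F)|$. It shows that the homeomorphism is unique up to natural isotopy and that the standard simplicial comparison map is a limit of natural homeomorphisms. Theorem A also has the consequence for which the groupoid case was wanted in [4].

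**Corollary.** *For every simplicial set $Y$, with Dwyer–Kan loop groupoid $K_Y$, there is a natural homotopy equivalence $|Y|\to B|K_Y|$.*

A bisimplicial set $X$ has a diagonal $DX$ and an Artin–Mazur codiagonal $TX$ [2]. When $X$ is the nerve of $K$, we have $|DX|=B|K|$ and $TX=\overline WK$. The strongest conceivable form of the theorem would therefore be that $|TX|$ and $|DX|$ are always homeomorphic. For group objects this holds naturally, in any number of simplicial directions.

**Theorem B.** *Let $G$ be an $\ell$-fold simplicial group, with realization $|G|$ and iterated codiagonal $TG$. There is a natural homeomorphism $|WTG|\to E|G|$ covering a natural homeomorphism $|\overline WTG|\to B|G|$. On the fibres over the base points it gives a natural homeomorphism $|TG|\to|G|$, which is an isomorphism of topological groups when $G$ is abelian. For $\ell\ge2$ there is no natural isomorphism of topological groups $|TG|\to|G|$ defined for all $G$.*

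In particular, the Eilenberg–Zilber equivalence of a bisimplicial abelian group can be replaced, after realization, by an isomorphism. For bisimplicial sets the situation is as follows.

**Theorem C.**

1. *If $DX$ and $TX$ are Kan complexes, then $|DX|$ and $|TX|$ are homeomorphic.*
2. *There is a finite double groupoid whose double nerve $X$ has $|DX|$ not homeomorphic to $|TX|$.*
3. *There is a finite double groupoid with an involution such that $DX$ and $TX$ are Kan complexes, but no homeomorphism $|DX|\to|TX|$ commutes with the involution.*

Taking the nerve in one direction turns a double groupoid into a groupoid object in simplicial sets. So the constancy of the objects in Theorem A cannot be dropped, even under Kan conditions, and Theorem B does not extend from group objects to groupoid objects.

The comparisons obtained since [4] are, as far as we know, all homotopical. Cegarra and Remedios [7] proved that the canonical map $DX\to TX$ is always a weak equivalence; see also [18]. Thomas [19] showed that, for a simplicial group, $\overline WK$ is a strong simplicial deformation retract of the diagonal nerve. Roberts and Stevenson [16] showed that $|WK|\to|\overline WK|$ is a numerable principal bundle with contractible total space for well-pointed simplicial topological groups.

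The proof of Theorem A writes both spaces as coends over a variant of Joyal's category $\Theta_2$ [11], in Berger's wreath product description [3], and compares the model spaces. The cosimplicial object representing $\overline W$ is known; see [1], where it is attributed to Hinich. Theorem B is proved by an absorption argument modelled on Pełczyński's decomposition method [14]. Theorem C(1) uses the back-and-forth method of the theory of $\mathbb R^\infty$-manifolds [17].

## 1. The two constructions

Write $\Delta_n=\{0\le t_1\le\dots\le t_n\le1\}$, with $t_0=0$ and $t_{n+1}=1$. For a monotone map $\gamma\colon[m]\to[n]$ put
$$\gamma^\vee(j)=\#\{i\in[m]:\gamma(i)<j\},\qquad 0\le j\le n+1 .$$
This is the usual contravariant bijection onto the monotone maps $[n+1]\to[m+1]$ that preserve both end points. The cosimplicial operators are given by $(\gamma_*t)_j=t_{\gamma^\vee(j)}$.

We use freely that realization commutes with finite limits [13, §11]. We also use that a multisimplicial space may be realized either through its diagonal or one variable at a time [15].

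Let $K$ be a simplicial category with object space $O$ and arrow spaces $K_q$. We compose arrows from left to right. A *left $K$-module* is a simplicial space $F$ over $O$ with an associative and unital action $K\times_OF\to F$. A morphism of pairs $(K,F)$ is a simplicial functor together with a compatible map of modules. The bar construction is the bisimplicial space
$$X_{q,p}=K_q\times_O\dots\times_OK_q\times_OF_q\qquad(p\text{ factors }K_q),\tag{1.1}$$
and $B(*,|K|,|F|)=|DX|$. The W-construction is
$$W(K,F)_n=K_0\times_O\dots\times_OK_{n-1}\times_OF_n,$$
with the operators of [4, (2.4)]:
$$\begin{aligned}
d_0(x_0,\dots,x_n)&=(d_0x_1,\dots,d_0x_n),\\
d_j(x_0,\dots,x_n)&=(x_0,\dots,x_{j-2},\,x_{j-1}d_jx_j,\,d_jx_{j+1},\dots,d_jx_n),\quad j\ge1,\\
s_j(x_0,\dots,x_n)&=(x_0,\dots,x_{j-1},\,e,\,s_jx_j,\dots,s_jx_n).
\end{aligned}\tag{1.2}$$
Here $e$ is an identity arrow. The module $F=O$ gives $B|K|$ and $\overline WK$. The module $F=K$ gives $E|K|$ and $WK$, with right actions through the last entry. The conventions of [8] and [10] differ from these by reversal of order.

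Now let $X$ be any bisimplicial set, and picture an element of $X_{q,p}$ as defined on the rectangle $[q]\times[p]$. An $n$-simplex of $TX$ is a family of elements $x_i\in X_{i,n-i}$, $0\le i\le n$, defined on the rectangles $\{0,\dots,i\}\times\{i,\dots,n\}$ and agreeing on overlaps. For (1.1) this gives $TX=W(K,F)$. Restriction to these rectangles defines a map
$$\phi\colon DX\to TX .$$

The edgewise subdivision of a simplicial set $Y$ has $(\mathrm{Sd}_rY)_n=Y_{r(n+1)-1}$, the ordinal being viewed as $r$ consecutive copies of $[n]$. There is a natural homeomorphism $|\mathrm{Sd}_rY|\cong|Y|$ [5, Lemma 1.1]. Restriction to the $i$-th copy is a simplicial map $\mathrm{Sd}_rY\to Y$. Its realization is the natural self-map $\mathrm{pr}_i$ of $|Y|$ which makes the substitution
$$t_k\mapsto\min\bigl(1,\max(0,rt_k-i+1)\bigr)\tag{1.3}$$
in each coordinate.

Restriction to the rectangle $\{0,\dots,n\}\times\{n+1,\dots,2n+1\}$ defines a map
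$$\pi\colon \mathrm{Sd}_2TX\to DX .$$
It is the diagonal of the counit $\mathrm{Dec}\,TX\to X$. It is onto, because $[2n+1]$ retracts onto each of its halves. Both $\phi$ and $\pi$ are weak equivalences [7, Theorem 1.1 and §7]; see also [6, Facts 2.8].

## 2. The description of both constructions as coends

Let $\Theta_+$ be the following category. Its objects are the sequences $\theta=(q_1,\dots,q_{p+1})$ of integers $q_j\geq0$, where $p\ge0$. A morphism
$$\beta\colon(r_1,\dots,r_{m+1})\to(q_1,\dots,q_{p+1})$$
consists of a monotone map $\beta_0\colon[m]\to[p]$ and a monotone map $\beta_j\colon[r_i]\to[q_j]$ for each $j$ such that $i=\beta_0^\vee(j)\ge1$. Morphisms are composed componentwise.

A pair $(K,F)$ has a nerve $N\colon\Theta_+^{\mathrm{op}}\to\mathrm{Top}$, given by
$$N(\theta)=K_{q_1}\times_O\dots\times_OK_{q_p}\times_OF_{q_{p+1}} .$$
The $i$-th entry of $\beta^*(x_1,\dots,x_{p+1})$ is the ordered product of the $\beta_j^*x_j$ with $\beta_0^\vee(j)=i$. An empty product is an identity arrow.

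Define functors $\delta,\omega\colon\Delta\to\Theta_+$ by
$$\delta[n]=(n,n,\dots,n),\qquad\omega[n]=(0,1,\dots,n),$$
each sequence having $n+1$ entries. All components of $\delta\gamma$ equal $\gamma$. The zeroth component of $\omega\gamma$ is $\gamma$, and its $j$-th component is the restriction $[\gamma^\vee(j)-1]\to[j-1]$ of $\gamma$. Comparison with (1.1) and (1.2) gives
$$\delta^*N=DX,\qquad\omega^*N=W(K,F).\tag{2.1}$$
The inclusions $[j-1]\subset[n]$ form a natural transformation $\omega\to\delta$, which induces $\phi$.

Next we attach two spaces to $\theta=(q_1,\dots,q_{p+1})$. Both have coordinates
$$0=\tau_0\le\tau_1\le\dots\le\tau_p\le\tau_{p+1}=1,$$
together with one row of further coordinates for each $j=1,\dots,p+1$.

- In $P(\theta)$ the rows satisfy $0=u_{j,0}\le u_{j,1}\le\dots\le u_{j,q_j+1}=1$, and we pass to the quotient in which the $j$-th row is forgotten when $\tau_j=0$.
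- In the convex polytope $Q(\theta)$ the rows satisfy $0=v_{j,0}\le v_{j,1}\le\dots\le v_{j,q_j+1}=\tau_j$.

A morphism $\beta\colon\theta'\to\theta$ takes a point with primed coordinates to the point with
$$\tau_j=\tau'_i,\qquad u_{j,k}=u'_{i,\beta_j^\vee(k)},\qquad v_{j,k}=v'_{i,\beta_j^\vee(k)},\qquad\text{where } i=\beta_0^\vee(j).\tag{2.2}$$
If $i=0$, then $\tau_j=0$ and there is no row to specify. Thus $P$ and $Q$ are functors. The formula
$$v_{j,k}=\tau_j\,u_{j,k}\tag{2.3}$$
is compatible with (2.2). It defines a continuous bijection from the compact space $P(\theta)$ onto $Q(\theta)$. Hence it is a natural homeomorphism $P\to Q$.

**Lemma 2.1.** *Let $\Theta_+[\theta]$ be the presheaf represented by $\theta$. There are homeomorphisms $|\delta^*\Theta_+[\theta]|\cong P(\theta)$ and $|\omega^*\Theta_+[\theta]|\cong Q(\theta)$, natural in $\theta$.*

*Proof.* An $n$-simplex is a morphism $\beta$ from $\delta[n]$, respectively $\omega[n]$, to $\theta$. Record it by the integers $a_j=\beta_0^\vee(j)$ and $b_{j,k}=\beta_j^\vee(k)$, $1\le k\le q_j$. These are subject only to $0\le a_1\le\dots\le a_{p+1}=n+1$ and to the following conditions.

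- For $\delta$: $0\le b_{j,1}\le\dots\le b_{j,q_j}\le n+1$, the row being absent when $a_j=0$.
- For $\omega$: $0\le b_{j,1}\le\dots\le b_{j,q_j}\le a_j$, the row being zero when $a_j=0$.

A simplicial operator $\gamma$ acts by applying $\gamma^\vee$ to every entry. For $\omega$ this uses that $\gamma^\vee$ and the dual of the restriction of $\gamma$ to $\gamma^{-1}[a_j-1]$ agree on integers $\le a_j$. Consequently a simplex is nondegenerate exactly when each of $1,\dots,n$ occurs as an entry. In particular both simplicial sets are finite.

Given such an array and $t\in\Delta_n$, replace every entry $c$ by $t_c$. Since $(\gamma_*t)_c=t_{\gamma^\vee(c)}$, this defines a continuous map from the realization to $P(\theta)$, respectively $Q(\theta)$. The map is natural, because composition with a morphism of $\Theta_+$ changes the arrays by the rule (2.2).

Each point of the target comes from exactly one nondegenerate simplex and one interior point $t$. Indeed, $t_1<\dots<t_n$ must be the list of values in $(0,1)$ taken by the coordinates that are not forgotten, and this list determines the array. So the map is a continuous bijection of compact Hausdorff spaces. ∎

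**Proposition 2.2.** *For every functor $N\colon\Theta_+^{\mathrm{op}}\to\mathrm{Top}$ there are natural homeomorphisms*
$$|\delta^*N|\cong N\otimes_{\Theta_+}P\cong N\otimes_{\Theta_+}Q\cong|\omega^*N| .$$

*Proof.* We have $N(\delta[n])=\int^\theta N(\theta)\times\Theta_+(\delta[n],\theta)$. Coends commute with one another and with the product by a space. Hence $|\delta^*N|=\int^\theta N(\theta)\times|\delta^*\Theta_+[\theta]|$, and likewise for $\omega$. Now apply Lemma 2.1 and (2.3). ∎

## 3. The proof of Theorem A

Proposition 2.2 and (2.1) give a natural homeomorphism
$$\rho\colon B(*,|K|,|F|)=|DX|\longrightarrow|W(K,F)| .$$
Its inverse is
$$[(x_0,\dots,x_n),t]\longmapsto[(y_0,\dots,y_n),t],\qquad y_j=\bigl[x_j,\,(t_1/t_{j+1},\dots,t_j/t_{j+1})\bigr].$$
When $t_{j+1}=0$, the entry $y_j$ is immaterial. Naturality for the source map $(K,K)\to(K,O)$ shows that $\rho\colon E|K|\to|WK|$ covers $\rho\colon B|K|\to|\overline WK|$.

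It remains to prove equivariance. Let $*$ be the terminal category, and regard a simplicial space $A$ as a $*$-module. For $(*,A)$ both constructions give $|A|$, and $\rho$ is the identity because $\tau_{p+1}=1$.

Now let $F=K\times_OK$, with $K$ acting on the first factor. The two constructions give $E|K|\times_O|K|$ and $|WK|\times_O|K|$. The two projections are morphisms of pairs $(K,F)\to(K,K)$ and $(K,F)\to(*,K)$. By naturality, the homeomorphism for $(K,F)$ is therefore $\rho\times\mathrm{id}$. Composition of arrows is a further morphism $(K,F)\to(K,K)$, and it induces the two right actions. Naturality for this morphism is the asserted equivariance. ∎

*Proof of the Corollary.* The unit $Y\to\overline WK_Y$ is a weak equivalence [8, Theorem 3.3]. Its realization is thus a homotopy equivalence of CW complexes. Compose it with $\rho^{-1}$. ∎

**Remark 3.1.** By naturality $\rho$ respects finite products, so it can be iterated. For instance, $B^n|A|\cong|\overline W^nA|$ as topological monoids for every simplicial commutative monoid $A$.

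## 4. The other comparison maps

Let $I=[0,1]$. Let $\mathcal H$ be the set of continuous functions $h\colon I^2\to I$ such that

- $h(\tau,0)=h(0,u)=0$ and $h(1,1)=1$;
- $h(\cdot,1)$ and all the functions $h(\tau,\cdot)$ are nondecreasing.

For $h\in\mathcal H$ the formula
$$(\tau_j,u_{j,k})\longmapsto\bigl(h(\tau_j,1),\,h(\tau_j,u_{j,k})\bigr)\tag{4.1}$$
is a natural map $P\to Q$. It induces a natural map $\rho_h\colon B(*,|K|,|F|)\to|W(K,F)|$.

**Theorem 4.1.** *Every family of continuous maps $B(*,|K|,|F|)\to|W(K,F)|$ that is natural in discrete pairs $(K,F)$ equals $\rho_h$ for exactly one $h\in\mathcal H$. It consists of homeomorphisms if and only if $h(\cdot,1)$ and all $h(\tau,\cdot)$ with $\tau>0$ are strictly increasing.*

*Proof.* For $\theta=(q_1,\dots,q_{p+1})$ consider the pair with objects $0,\dots,p$ and
$$K^\theta(a,b)=\prod_{a<j\le b}\Delta[q_j]\quad(a\le b),\qquad F^\theta(a)=\prod_{a<j\le p+1}\Delta[q_j].$$
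There are no arrows from $a$ to $b$ when $a>b$. For a discrete pair $(K,F)$ with nerve $N$, the morphisms $(K^\theta,F^\theta)\to(K,F)$ are the elements of $N(\theta)$. In particular the nerve of $(K^\theta,F^\theta)$ is $\Theta_+[\theta]$. A natural family therefore restricts to a natural map $\psi\colon P\to Q$. It is determined by $\psi$, since the images of the spaces $P(\theta)$ cover $N\otimes_{\Theta_+}P$.

Take $\theta_0=(1,0)$. Then $P(\theta_0)$ is the square of points $(\tau,u)$ with the side $\tau=0$ collapsed, and $Q(\theta_0)$ is the triangle $0\le v\le\tau\le1$. Let $h(\tau,u)$ be the $v$-coordinate of $\psi(\tau,u)$.

For any $\theta$, any $1\le j\le p+1$ and any $0\le k\le q_j+1$, there is a morphism $\theta\to\theta_0$ inducing the projections to $(\tau_j,u_{j,k})$ and $(\tau_j,v_{j,k})$. Naturality shows that the coordinate $v_{j,k}$ of $\psi(\tau,u)$ is $h(\tau_j,u_{j,k})$. The case $k=q_j+1$ shows that its coordinate $\tau_j$ is $h(\tau_j,1)$. So $\psi$ is given by (4.1).

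The relations defining $Q(\theta)$ give $h(\tau,0)=0$, $h(1,1)=1$ and the two monotonicity conditions. Naturality for the morphism $(0)\to\theta_0$ with $\beta_0^\vee(1)=0$ gives $h(0,u)=0$.

If the strict monotonicity conditions hold, then (4.1) is bijective, hence a homeomorphism, for every $\theta$. Conversely, bijectivity for $\theta=(0,0)$ and for $\theta_0$ forces these conditions. ∎

The functions $h$ that give homeomorphisms form a convex set. Hence any two natural homeomorphisms are naturally isotopic. The argument of Section 3 shows that $\rho_h\colon E|K|\to|WK|$ is equivariant whenever $h(1,u)=u$ for all $u$.

**Corollary 4.2.** *There is a natural equivariant homotopy of maps $E|K|\to|WK|$, covering a homotopy of maps $B|K|\to|\overline WK|$, which starts at $|\phi|$, ends at $\rho$, and consists of homeomorphisms at all positive times.*

*Proof.* In the notation of Lemma 2.1, $\phi$ replaces $b_{j,k}$ by $\min(a_j,b_{j,k})$. So $|\phi|$ corresponds to $h=\min(\tau,u)$, while $\rho$ corresponds to $h=\tau u$. Use
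$$h_\lambda=(1-\lambda)\min(\tau,u)+\lambda\tau u,\qquad 0\le\lambda\le1 . \qquad ∎$$

The functions $\min(\tau,u)$ and $\tau u$ are the two monoid structures on $I$ that appear in [4, §4, Remark 2].

## 5. Multisimplicial groups

Let $Z$ be a group. Let $C^k(Z)$ be the simplicial group whose $n$-simplices are the functions $\Delta[n]_k\to Z$ with value $e$ on degenerate simplices. A simplicial map $Y\to C^k(Z)$ is the same as a function $Y_k\to Z$ with value $e$ on degenerate simplices.

For a simplicial map $f\colon Y\to Y'$ let
$$m_n\colon Y_n\to M_n=\mathrm{Hom}(\partial\Delta[n],Y)\times_{\mathrm{Hom}(\partial\Delta[n],Y')}Y'_n$$
be the matching map. A *splitting* of $f$ is a sequence of groups $Z_n$ and functions $z_n\colon Y_n\to Z_n$ such that each $(m_n,z_n)\colon Y_n\to M_n\times Z_n$ is bijective.

**Lemma 5.1.** *A splitting determines, naturally, an isomorphism $Y\cong Y'\times\prod_kC^k(Z_k)$ over $Y'$.*

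*Proof.* For $i=0,\dots,n-1$ in turn, replace $z_n(y)$ by $z_n(y)\,z_n(s_id_{i+1}y)^{-1}$. The new factor depends only on $m_n(y)$, so we still have a splitting. After step $i$ the function has value $e$ on the image of $s_i$. It keeps the value $e$ on the image of $s_j$ for $j<i$, because $s_id_{i+1}s_j=s_js_{i-1}d_i$. So we may assume that $z_n$ has value $e$ on all degenerate simplices.

We then obtain a map $Y\to Y'\times\prod_kC^k(Z_k)$. The matching map of $C^k(Z_k)\to *$ is bijective in degrees $n\ne k$, and it is $Z_k\to *$ in degree $k$. If our map is bijective in degrees below $n$, it identifies the sets $M_n$ of its source and target. In degree $n$ it is then the bijection $(m_n,z_n)$. ∎

**Lemma 5.2.** *There is a homeomorphism $|C^k(Z)|\cong|C^k(Z)|^2$, natural in the group $Z$.*

*Proof.* All homeomorphisms in this proof are natural in $Z$. They may therefore be applied degreewise to a simplicial group and then realized.

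Let $U^k(Z)_n$ be the group of all functions $[n]^{k+1}\to Z$. Applying one of the functors $C^a,U^a$ degreewise to the value of another gives a bisimplicial group. Up to transposition the order of the two functors does not matter. Moreover $U^0=C^0$ and $D(U^aU^b)=U^{a+b+1}$.

Since $\mathrm{Sd}_2U^0=U^0\times U^0$, we have $|U^0|\cong|U^0|^2$. Applying this degreewise to $U^{k-1}(Z)$ gives
$$|U^k|\cong|U^k|^2\qquad\text{for all }k.\tag{5.1}$$
It suffices now to prove $|C^k|\cong|U^k|$, which we do by induction. Let $k\ge1$, and write $c=|C^k(Z)|$ and $u=|U^k(Z)|$.

A $k$-simplex of $\Delta[2n+1]$ either lies in one half, or is the join of an $a$-simplex of the first half and a $b$-simplex of the second, with $a+b=k-1$. Hence
$$\mathrm{Sd}_2C^k=C^k\times C^k\times\prod_{a+b=k-1}D(C^aC^b).$$
By induction $|C^aC^b|\cong|U^aC^b|\cong|C^bU^a|\cong|U^bU^a|\cong u$. Together with (5.1) this gives
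$$c\cong c^2\times u.\tag{5.2}$$

A map $\partial\Delta[n]\to U^k(Z)$ is a function on the tuples in $[n]^{k+1}$ that omit some element of $[n]$. So restriction to the remaining tuples is a splitting of $U^k(Z)\to*$, with $Z_k=Z^{(k+1)!}$. By Lemma 5.1, $u\cong c\times V$ for some space $V$ depending functorially on $Z$. Using (5.1) and (5.2) we conclude that
$$u\cong c\times V\cong c^2\times u\times V\cong c\times u^2\cong c\times u\cong c^2\times u^2\cong c^2\times u\cong c. \qquad ∎$$

These homeomorphisms preserve base points, by naturality for the trivial group. The simplicial set $R=\prod_kC^k(Z_k)$ is the union of its finite partial products, because $C^k(Z_k)$ is trivial below degree $k$. Consequently
$$|R|\cong|R|^2,\quad\text{naturally in the sequence }(Z_k).\tag{5.3}$$

**Lemma 5.3.** *For a bisimplicial group $G$, the homomorphisms $\phi\colon DG\to TG$ and $\pi\colon\mathrm{Sd}_2TG\to DG$ are trivial Kan fibrations, and they have splittings that are natural in $G$.*

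*Proof.* Both maps are weak equivalences, and $\pi$ is onto. To see that $\phi$ is onto, let $(x_0,\dots,x_n)\in(TG)_n$. Let $\tilde x_i\in G_{n,n}$ be the pullback of $x_i$ along $(a,b)\mapsto(\min(a,i),\max(b,i))$. Let $\tilde y_i$ be its pullback along $(a,b)\mapsto(\min(a,i),\max(b,i+1))$; this is also the pullback of $x_{i+1}$ along that map. On the $k$-th rectangle we have $\tilde x_i=\tilde y_i$ for $i<k$, and $\tilde y_i=\tilde x_{i+1}$ for $i\ge k$. So
$$\tilde x_0\,\tilde y_0^{-1}\,\tilde x_1\,\tilde y_1^{-1}\cdots\tilde x_n$$
restricts to $x_k$ for every $k$, and $\phi$ is onto.

A surjective homomorphism of simplicial groups is a Kan fibration. Thus $\phi$ and $\pi$ are trivial fibrations, and their matching maps $m_n$ are surjective homomorphisms.

The functor $G\mapsto M_n$ is a finite limit of the corepresentable functors $G\mapsto G_{q,p}$, so it is corepresentable. Lifting its universal element gives a natural set-theoretic section $\sigma$ of $m_n$. Put $Z_n=\ker m_n$ and $z_n(x)=\sigma(m_nx)^{-1}x$. ∎

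*Proof of the positive assertions of Theorem B.* For a simplicial group $H$, let $\xi(H)$ be the map $|WH|\to|\overline WH|$. We regard it as an object of the category of maps of spaces.

Let $f\colon H\to H'$ be one of the homomorphisms of Lemma 5.3, with its splitting $(z_n)$. The map $\overline Wf$ is a trivial fibration, since $\overline W$ preserves fibrations and weak equivalences [8, Theorem 3.3], [10, V.7.8]. So is the map
$$g\colon WH\to\overline WH\times_{\overline WH'}WH',$$
which is a principal fibration with contractible fibre $\ker f$. Hence the matching maps of $\overline Wf$ and of $g$ are onto.

By (1.2), two $n$-simplices have the same image under one of these matching maps exactly when they agree in all entries but the last, and their last entries have the same image under the matching map of $f$. Applying $z_{n-1}$, respectively $z_n$, to the last entry therefore splits $\overline Wf$, respectively $g$. Lemma 5.1 now gives compatible natural isomorphisms
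$$\overline WH\cong\overline WH'\times R_1,\qquad WH\cong WH'\times R_1\times R_2,$$
with $R_1$ and $R_2$ as in (5.3). Thus $\xi(H)\cong\xi(H')\times\eta$, where $\eta$ is the projection $|R_1|\times|R_2|\to|R_1|$. By (5.3), $\eta\cong\eta\times\eta$.

The homeomorphism $|\mathrm{Sd}_2H|\cong|H|$ is natural, hence an isomorphism of topological groups. So Theorem A gives $\xi(\mathrm{Sd}_2H)\cong\xi(H)$. Applying the preceding paragraph to $\phi$ and to $\pi$, we find
$$\xi(DG)\cong\xi(TG)\times\eta,\qquad\xi(TG)\cong\xi(DG)\times\eta',\qquad\eta\cong\eta\times\eta.$$
It follows that $\xi(TG)\cong\xi(TG)\times\eta\times\eta'$, and therefore
$$\xi(DG)\cong\xi(TG)\times\eta\cong\xi(TG)\times\eta\times\eta'\times\eta\cong\xi(TG)\times\eta\times\eta'\cong\xi(TG).$$
All these isomorphisms are natural in $G$. By Theorem A, $\xi(DG)$ is $E|G|\to B|G|$. This settles $\ell=2$; the case $\ell=1$ is Theorem A.

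For $\ell>2$, view $G$ as a simplicial object $[n]\mapsto G_n$ in $(\ell-1)$-fold simplicial groups. By definition $TG$ is the codiagonal of the bisimplicial group $[n]\mapsto TG_n$. By the case $\ell=2$, $\xi(TG)$ is naturally homeomorphic to the realization of $[n]\mapsto\xi(TG_n)$. By induction this is naturally homeomorphic to the realization of $[n]\mapsto(E|G_n|\to B|G_n|)$, which is $E|G|\to B|G|$.

Naturality for the trivial group shows that base points are preserved. So the fibres $|TG|$ and $|G|$ correspond. If $G$ is abelian, naturality for the projections and the addition $G\times G\to G$ shows that their homeomorphism is a homomorphism. ∎

The last assertion of Theorem B is proved in Section 7.

## 6. Kan complexes

Call a cardinal *$Y$-small* if it is finite or at most the cardinality of some $Y_m$.

**Proposition 6.1.** *Let $Y$ and $Y'$ be homotopy equivalent connected Kan complexes, neither of them a point. If they have the same small cardinals, then $|Y|$ and $|Y'|$ are homeomorphic.*

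The proof rests on the following embedding lemma.

**Lemma 6.2.** *Let $Y$ be a connected Kan complex other than a point. Let $A$ be the realization of a finite-dimensional simplicial set with a $Y$-small number of cells, and let $\Lambda\subset A$ be closed. Suppose that $f\colon A\to|Y|$ has image in a skeleton and is a closed embedding on $\Lambda$. Then $f$ is homotopic, relative to $\Lambda$, to a closed embedding with image in a skeleton.*

*Proof.* We encode the points of $A$ in a product of stars, and then perturb $f$ so that the code can be read off from its values.

*Step 1: the code.* For a set $S$, let $J$ be the star with one leg $[0,1]$ for each $s\in S$, the legs being joined at their points $0$. Triangulate $A$ [9, §4.6].

If $A$ is compact, let $S$ be a point and let $\iota\colon A\to J^N$ list the barycentric coordinates. Otherwise pass to the barycentric subdivision, let $S$ be its vertex set, which is infinite and $Y$-small, and put $N=\dim A+1$. The vertices have $N$ colours, given by dimension, and each simplex has at most one vertex of each colour. Let the $l$-th component of $\iota(a)$ lie on the leg of the vertex of colour $l$, at the height given by its barycentric coordinate.

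In both cases $\iota$ is injective and the $N$ heights have sum $1$. Choose a continuous $\lambda\colon A\to I$ with zero set $\Lambda$, and let $c(a)=\lambda(a)\iota(a)$, all heights being scaled. Then $c^{-1}(0)=\Lambda$, and $c$ is injective outside $\Lambda$. The preimage under $c$ of a compact set lies in the union of $\Lambda$ and a finite subcomplex.

*Step 2: a star at every vertex.* Choose $m$ with $\mathrm{card}\,Y_m\ge\max(2,\mathrm{card}\,S)$, and let $v$ be a vertex of $Y$. Every $m$-simplex is the face $d_0$ of an $(m+1)$-simplex with initial vertex $v$. Indeed, join $v$ by an edge to its initial vertex and extend along the anodyne inclusion $\Delta[1]\vee\Delta[m]\subset\Delta[m+1]$.

A nondegenerate simplex has only finitely many degeneracies of dimension $m+1$, and a vertex has just one. So we can choose distinct nondegenerate simplices $\sigma_{v,s}$, $s\in S$, with initial vertex $v$ and dimensions between $1$ and $m+1$.

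Let $L$ be the wedge of copies of $\Delta[m+1]$ indexed by $S$, joined at their initial vertex $*$. It is contained in the contractible simplicial set $\hat L$ with $\hat L_n=L_0^{n+1}$. Define $\mu(y,*)=y$ for simplices $y$ of $Y$. On the $s$-th simplex of $\{v\}\times L$, let $\mu$ be an $(m+1)$-dimensional degeneracy of $\sigma_{v,s}$. The inclusion $Y\times\{*\}\cup Y_0\times L\subset Y\times\hat L$ is anodyne, so $\mu$ extends to a map $\mu\colon Y\times\hat L\to Y$.

Let $\kappa\colon J\to|L|$ send the $s$-th leg linearly onto the segment from $*$ to the barycentre of the $s$-th simplex. Put
$$\epsilon\colon Y_0\times J\to|Y|,\qquad\epsilon(v,x)=|\mu|(v,\kappa(x)).$$
This map sends $(v,0)$ to $v$, and it sends the rest of the $s$-th leg injectively into the open cell $\sigma_{v,s}$. So $\epsilon$ is injective, and preimages of compact sets are compact.

*Step 3: the perturbation.* Suppose that $f(A)$ lies in the $n$-skeleton, and put $r=N(2n+1)$. Since $\mathrm{Sd}_r\hat L=\hat L^r$, the map $(\mathrm{pr}_1,\dots,\mathrm{pr}_r)\colon|\hat L|\to|\hat L|^r$ is a homeomorphism. Its inverse carries $|L|^r$ into a skeleton. Let $\hat\kappa\colon J^N\to|\hat L|$ be the map whose $r$ components list each of $\kappa(x_1),\dots,\kappa(x_N)$ exactly $2n+1$ times. Define
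$$g(a)=|\mu|\bigl(f(a),\hat\kappa(c(a))\bigr).$$
This map has image in a skeleton. Scaling $\lambda$ to zero gives a homotopy from $g$ to $f$ relative to $\Lambda$.

Fix $l$. For the $2n+1$ indices $i$ belonging to $x_l$, naturality of $\mathrm{pr}_i$ gives
$$\mathrm{pr}_i\,g(a)=|\mu|\bigl(\mathrm{pr}_if(a),\kappa(c_l(a))\bigr).$$
By (1.3), $\mathrm{pr}_if(a)$ is a vertex for all but at most $n$ indices $i$. So for at least $n+1$ of these $2n+1$ indices, $\mathrm{pr}_i\,g(a)=\epsilon(v,c_l(a))$ for some vertex $v$.

Any two such sets of indices meet. Hence $g(a)=g(a')$ implies $c(a)=c(a')$. Then either $a=a'$, or both points lie in $\Lambda$, where $g=f$ is injective. Thus $g$ is injective.

The same formula shows that $c(a)$ stays in a compact set when $g(a)$ does. By Step 1 and the hypothesis on $f|\Lambda$, preimages of compact sets under $g$ are compact. So $g$ is a closed embedding. ∎

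*Proof of Proposition 6.1.* Choose mutually inverse cellular homotopy equivalences $f\colon|Y|\to|Y'|$ and $f'\colon|Y'|\to|Y|$. We construct closed embeddings
$$A_0\xrightarrow{g_0}A_1\xrightarrow{g_1}A_2\xrightarrow{g_2}\cdots$$
with three properties. The $A_i$ are alternately skeleta of $|Y|$ and of $|Y'|$, of unbounded dimension. Each $g_{i+1}g_i$ is the inclusion. Each $g_i$, as a map into $|Y'|$ or $|Y|$, is homotopic to the restriction of $f$ or $f'$.

Lemma 6.2 with $\Lambda=\emptyset$ provides $g_0$. Suppose that $g_i$ is given, say with $i$ even, and put $\Lambda=g_i(A_i)\subset A_{i+1}$. The map $g_i^{-1}\colon\Lambda\to|Y|$ is homotopic to $f'|\Lambda$. Since $A_i$ is finite-dimensional, the homotopy can be taken within a skeleton.

This homotopy extends to a homotopy of $f'|A_{i+1}$ within a skeleton. To see this, apply Borsuk's homotopy extension theorem cell by cell, noting that a compact subset of a CW complex lies in a finite subcomplex, which is an ANR. Lemma 6.2, applied to the end of the extended homotopy, yields $g_{i+1}$.

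The even and the odd maps $g_i$ assemble to mutually inverse continuous maps between $|Y|$ and $|Y'|$. ∎

*Proof of Theorem C(1).* Both $D$ and $T$ preserve disjoint unions, so we may assume that $X$ is connected. Then $DX$ and $TX$ are connected, and they are homotopy equivalent by $\phi$. The set $(TX)_n$ embeds in $\prod_iX_{i,n-i}$, hence in $(X_{n,n})^{n+1}$, and $\pi\colon(TX)_{2n+1}\to X_{n,n}$ is onto. So $DX$ and $TX$ have the same small cardinals, and one is a point only if the other is. Apply Proposition 6.1. ∎

## 7. Counterexamples

Let $\Sigma$ be a finite set with two functions $a,b\colon\Sigma\to\{0,1\}$. Let $X(\Sigma)_{q,p}$ be the set of matrices $(\sigma_{ij})_{i\in[q],\,j\in[p]}$ in $\Sigma$ such that $a(\sigma_{ij})$ depends only on $i$ and $b(\sigma_{ij})$ depends only on $j$. Every row and every column of this bisimplicial set is the nerve of an equivalence relation. So $X(\Sigma)$ is the double nerve of a finite double groupoid. The $n$-simplices of $TX(\Sigma)$ are the triangular arrays $(\sigma_{ij})_{0\le i\le j\le n}$ satisfying the same conditions.

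*Proof of Theorem C(2).* Take $\Sigma=\{00,01,10\}$, with $a$ and $b$ the two digits, and put $X=X(\Sigma)$. On a simplex of $DX$, one of the functions $a,b$ vanishes identically. Thus $DX$ is a wedge of two copies of $C^0(\mathbb Z/2)$, and the vertex $00$ is a cut point of $|DX|$.

In $TX$ the vertex $00$ is joined by edges to $01$ and to $10$. There is also an edge from $01$ to $10$, with $\sigma_{01}=00$. So the three vertices lie on an embedded circle. A simplex of $TX$ is determined by its sequence of vertices. Hence every cell of positive dimension has at least two distinct vertices.

Remove any point $z$ from $|TX|$. Each remaining point can be joined, within its closed cell and avoiding $z$, to a vertex other than $z$. The vertices other than $z$ remain connected along the circle. So $|TX|$ has no cut point, and it is not homeomorphic to $|DX|$. ∎

*Proof of Theorem C(3).* Let $\Sigma'=\Sigma\cup\{+,-\}$, with $a=b=1$ on the two new elements, and put $X'=X(\Sigma')$. Every map from $\partial\Delta[n]$ to $DX'$ or $TX'$ extends over $\Delta[n]$. For $n\le1$ this holds because $(a,b)\colon\Sigma'\to\{0,1\}^2$ is onto. For $n\ge2$ it holds because the entries $\sigma_{ij}$ and the conditions $a(\sigma_{ij})=a(\sigma_{ii})$, $b(\sigma_{ij})=b(\sigma_{jj})$ each involve at most two indices. So $DX'$ and $TX'$ are Kan complexes.

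Interchanging $+$ and $-$ is an involution of $X'$. Its fixed point sets in $|DX'|$ and $|TX'|$ are $|DX|$ and $|TX|$, which are not homeomorphic. ∎

*Proof of the last assertion of Theorem B.* By passing to groups that are constant in the remaining directions, we may assume $\ell=2$. We use the description of a basis of a free group by its comultiplication, which goes back to Kan [12].

Let $G$ be the degreewise free group on the bisimplicial set $X$ above. Write $g\mapsto g'$ and $g\mapsto g''$ for the two inclusions $G\to G*G$. Let $\chi\colon G\to G*G$ be the homomorphism with $\chi(x)=x'x''$ for $x\in X$. Then
$$\{g\in G:\chi(g)=g'g''\}=X\sqcup\{e\}.$$
Indeed, for a reduced word $g$, both $\chi(g)$ and $g'g''$ are reduced as written. If $g$ has length at least $2$, the first two letters of $g'g''$ come from the first copy of $G$, and those of $\chi(g)$ do not. The word $g=x^{-1}$ is excluded directly.

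The functors $D$, $T$ and realization preserve finite limits. A natural isomorphism of topological groups $|TG|\to|DG|$ would commute with $\chi$, with the two inclusions and with multiplication. It would therefore restrict to a homeomorphism $|TX|\sqcup\{e\}\to|DX|\sqcup\{e\}$ fixing $e$. This contradicts Theorem C(2). ∎

## References

1. K. Arakawa, *Classifying space via homotopy coherent nerve*, arXiv:2208.00550.
2. M. Artin and B. Mazur, *On the van Kampen theorem*, Topology 5 (1966), 179–189.
3. C. Berger, *Iterated wreath product of the simplex category and iterated loop spaces*, Adv. Math. 213 (2007), 230–270.
4. C. Berger and J. Huebschmann, *Comparison of the geometric bar and W-constructions*, J. Pure Appl. Algebra 131 (1998), 109–123; arXiv:1303.4018.
5. M. Bökstedt, W.-C. Hsiang and I. Madsen, *The cyclotomic trace and algebraic K-theory of spaces*, Invent. Math. 111 (1993), 465–539.
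6. A. M. Cegarra, B. A. Heredia and J. Remedios, *Double groupoids and homotopy 2-types*, arXiv:1003.3820.
7. A. M. Cegarra and J. Remedios, *The relationship between the diagonal and the bar constructions on a bisimplicial set*, Topology Appl. 153 (2005), 21–51.
8. W. G. Dwyer and D. M. Kan, *Homotopy theory and simplicial groupoids*, Indag. Math. 46 (1984), 379–385.
9. R. Fritsch and R. A. Piccinini, *Cellular Structures in Topology*, Cambridge University Press, 1990.
10. P. G. Goerss and J. F. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.
11. A. Joyal, *Disks, duality and Θ-categories*, preprint, 1997.
12. D. M. Kan, *On monoids and their dual*, Bol. Soc. Mat. Mexicana (2) 3 (1958), 52–61.
13. J. P. May, *The Geometry of Iterated Loop Spaces*, Lecture Notes in Math. 271, Springer, 1972.
14. A. Pełczyński, *Projections in certain Banach spaces*, Studia Math. 19 (1960), 209–228.
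15. D. Quillen, *Higher algebraic K-theory I*, Lecture Notes in Math. 341, Springer, 1973, 85–147.
16. D. M. Roberts and D. Stevenson, *Simplicial principal bundles in parametrized spaces*, arXiv:1203.2460.
17. K. Sakai, *On $\mathbb R^\infty$-manifolds and $Q^\infty$-manifolds*, Topology Appl. 18 (1984), 69–79.
18. D. Stevenson, *Décalage and Kan's simplicial loop group functor*, Theory Appl. Categ. 26 (2012), 768–787.
19. S. Thomas, *The functors $\overline W$ and Diag ∘ Nerve are simplicially homotopy equivalent*, J. Homotopy Relat. Struct. 3 (2008), 359–378.
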